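\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spc}{\mathrm{spin}^c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cpos}[2]{\draw (#1,#2+1)--(#1+1,#2); \draw (#1,#2)--(#1+.35,#2+.35); \draw (#1+.65,#2+.65)--(#1+1,#2+1);}
\newcommand{\cneg}[2]{\draw (#1,#2)--(#1+1,#2+1); \draw (#1,#2+1)--(#1+.35,#2+.65); \draw (#1+.65,#2+.35)--(#1+1,#2);}

\title{The almost alternating diagrams of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

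\begin{document}

\begin{abstract}
Tsukamoto described the almost alternating diagrams of the trivial knot. We describe those of every non-split alternating link. Flypes and one further move, which lowers the number of crossings, reduce any such diagram to an alternating diagram with a nugatory crossing or a trivial clasp added. The same holds if the link is only assumed to have the branched double cover of a non-split alternating link. As corollaries, we decide in polynomial time whether an almost alternating diagram of non-zero determinant represents an alternating link, and we show that no link of Turaev genus one shares its branched double cover with a non-split alternating link. The latter is a case of a conjecture of Greene.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The problem behind this paper is to tell from a link diagram whether the link is alternating. Greene \cite{Gr2} and Howie \cite{Ho} characterized alternating links by their spanning surfaces, and Juh\'asz and Lackenby deduced an exponential time algorithm for prime knots \cite[Appendix]{Gr2}. We look for an answer which can be read off the diagram, and we find one for the diagrams closest to alternating ones.

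\medskip
All diagrams lie on $S^2$. Following Adams et al.\ \cite{Ad}, we call a non-alternating diagram \emph{almost alternating} if it becomes alternating when one crossing, the \emph{dealternator}, is changed. An \emph{almost alternating link} is a non-alternating link with such a diagram. A \emph{trivial clasp} is a bigon which can be removed by a Reidemeister move of type II. A diagram with no nugatory crossing and no trivial clasp is \emph{strongly reduced}.

Bankwitz \cite{Ba} showed that an alternating diagram represents the trivial knot only if all its crossings are nugatory. Tsukamoto found the counterpart for almost alternating diagrams, in terms of a configuration at the dealternator which he called a flyped tongue.

\begin{Thm}[Tsukamoto \cite{Ts2}]\label{T:Ts}
If an almost alternating diagram of the trivial knot is strongly reduced, then it contains a flyped tongue.
\end{Thm}

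It follows that these diagrams can be simplified by flypes, untongue moves and untwirl moves. He had treated split links earlier \cite{Ts1}. McCoy \cite{Mc} reproved the simplification theorem with changemaker lattices, while proving that every alternating diagram of a knot with unknotting number one has an unknotting crossing. Dasbach and Lowrance \cite{DL1,DL2} and Lowrance and Spyropoulos \cite{LS} showed that the extreme coefficients of the Jones polynomial are governed by the regions which share crossings with two opposite regions at the dealternator, and they simplified the diagram when there are such regions of both colours. Inoue \cite{In} studied the almost alternating diagrams which are also positive. We know of no description of all the almost alternating diagrams of a non-trivial knot.

Theorem \ref{T:Ts} itself does not extend to other knots. The pretzel diagram $P(3,3,-1)$ of the trefoil is strongly reduced and has no flyped tongue. So another move is needed.

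\medskip
Let $\sigma_i$ be the standard braid generators, let $\Delta_m$ be the positive half twist on $m$ strings, and compose from left to right. Let $P$ be a tangle with $m$ ends on the left and four on the right, where $m=2$ or $m=0$. Let $P^r$ be $P$ turned over about the horizontal axis. Then $P$ is isotopic to $\Delta_mP^r\Delta_4^{-1}$. Since $\Delta_4=(\sigma_1\sigma_3\sigma_2)^2$, the replacement
\begin{equation}\label{E:wide}
P\;\sigma_1\sigma_3\sigma_2\sigma_1\quad\longrightarrow\quad\Delta_m\,P^r\;\sigma_2^{-1}\sigma_3^{-1}
\end{equation}
preserves the link type. We call it a \emph{wide flype}, and we call the crossing $\sigma_2$ on the left side its \emph{centre} (Figure \ref{F:wide}). We also allow the moves obtained by reflecting the projection sphere or changing all crossings. A wide flype removes one crossing if $m=2$, and two if $m=0$. When its centre is the dealternator, the result is again almost alternating, with dealternator $\sigma_3^{-1}$. Up to flypes, a flyped tongue gives a wide flype in which $P$ has no crossings.

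\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.56,thick]
\foreach \y in {1,2}{\draw (-.8,\y)--(0,\y); \draw (7,\y)--(7.8,\y);}
\draw (0,-.3) rectangle (1.5,3.3); \node at (.75,1.5){$P$};
\foreach \y in {0,1,2,3}{\draw (1.5,\y)--(2,\y); \draw (5,\y)--(5.5,\y);}
\cpos{2}{2} \cpos{2}{0} \cpos{3}{1} \cpos{4}{2}
\draw (3,3)--(4,3); \draw (3,0)--(5,0); \draw (4,1)--(5,1);
\draw (5.5,-.3) rectangle (7,3.3); \node at (6.25,1.5){$Q$};
\node at (3.5,3.5){$a$}; \node at (3.5,-.55){$b$};
\node at (2.4,1.5){$s$}; \node at (4.6,1.5){$t$};
\draw[->] (8.5,1.5)--(9.9,1.5);
\begin{scope}[xshift=12.4cm]
\foreach \y in {1,2}{\draw (-1.8,\y)--(-1.4,\y); \draw (-.4,\y)--(0,\y); \draw (6,\y)--(6.8,\y);}
\cpos{-1.4}{1}
\draw (0,-.3) rectangle (1.5,3.3); \node at (.75,1.5){$P^r$};
\foreach \y in {0,1,2,3}{\draw (1.5,\y)--(2,\y); \draw (4,\y)--(4.5,\y);}
\cneg{2}{1} \cneg{3}{0}
\draw (2,3)--(4,3); \draw (2,0)--(3,0); \draw (3,2)--(4,2);
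\draw (4.5,-.3) rectangle (6,3.3); \node at (5.25,1.5){$Q$};
\end{scope}
\end{tikzpicture}
\caption{A wide flype with $m=2$. The two outer strings close up around the sphere. For $m=0$ they are absent.}\label{F:wide}
\end{figure}

Turning over a tangle is a classical device. Our main theorem says that this one instance of it is enough.

\begin{Thm}\label{T:main}
Let $D$ be an almost alternating diagram of a non-split alternating link. After at most four flypes, the dealternator of $D$ is nugatory, or belongs to a trivial clasp, or is the centre of a wide flype.
\end{Thm}

\subsection{The almost alternating diagrams of an alternating link}

If the dealternator is nugatory or belongs to a trivial clasp, then removing the crossing or the clasp leaves an alternating diagram. Repeated use of Theorem \ref{T:main} therefore gives the following.

\begin{Thm}\label{T:red}
Let $D$ be an almost alternating diagram of a non-split alternating link. There is a sequence of almost alternating diagrams
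$$D=D_1\to D_2\to\cdots\to D_p$$
in which each step is a flype or a wide flype, and the dealternator of $D_p$ is nugatory or belongs to a trivial clasp.
\end{Thm}

No step increases the number of crossings. Reading the sequence backwards, we obtain all the diagrams.

\begin{Cor}\label{C:gen}
Every almost alternating diagram of a non-split alternating link $L$ arises from an alternating diagram of $L$, not necessarily reduced, by adding one nugatory crossing or one trivial clasp and then applying flypes and inverses of wide flypes.
\end{Cor}

\begin{Cor}\label{C:alg}
There is a polynomial time algorithm which decides whether an almost alternating diagram of non-zero determinant represents an alternating link, and finds an alternating diagram if it does.
\end{Cor}

In particular we can list the crossings of an alternating diagram whose change yields a non-split alternating link.

\subsection{Branched double covers}

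Let $\Sigma(L)$ be the double cover of $S^3$ branched along $L$. Our proof uses the alternation of $L$ only through $\Sigma(L)$, and so it gives more. $L$-spaces and sharp $4$-manifolds are recalled in Section \ref{SS:HF}.

\begin{Thm}\label{T:cover}
Let $D$ be an almost alternating diagram of a link $L$ with $\det L\ne0$. The following are equivalent.
\begin{enumerate}
\item $L$ is alternating.
\item $\Sigma(L)$ is homeomorphic to the branched double cover of an alternating link.
\item $\Sigma(L)$ is an $L$-space, and both $\Sigma(L)$ and $-\Sigma(L)$ bound sharp $4$-manifolds.
\item $D$ admits a sequence as in Theorem $\ref{T:red}$.
\end{enumerate}
\end{Thm}

Greene \cite[Section 1]{Gr1} proved that alternating links with the same branched double cover are mutants. He conjectured that an alternating link and a non-alternating link never have the same branched double cover; see also the survey \cite{Pa}. This is known when the two links are mutants \cite{Me} and when the alternating link is two-bridge \cite{HR}.

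\begin{Cor}\label{C:Greene}
No almost alternating link, and more generally no link of Turaev genus one, has the same branched double cover as a non-split alternating link.
\end{Cor}

We do not prove the conjecture in general, and we do not treat diagrams which need two or more crossing changes to become alternating. For split links we refer to \cite{Ts1}.

\subsection{Organization of the paper}

Section \ref{S:pre} fixes notation for Tait graphs and collects what we need from Heegaard Floer theory. In Section \ref{S:gate} we define two configurations in the Tait graph, gates and pockets, and show that each leads to a wide flype. In Section \ref{S:Lspace} we derive an inequality for the Goeritz form when $\Sigma(L)$ is an $L$-space. It takes the place of the changemaker condition in \cite{Mc}. The function used to prove it is modelled on the computations for plumbings by Ozsv\'ath and Szab\'o \cite{OS3} and N\'emethi \cite{Ne}. In Section \ref{S:sharp} we glue two sharp manifolds, as Greene does in \cite{Gr1}, to write the Goeritz form as a sum of squares of a restricted kind. Section \ref{S:find} combines these two facts to find a gate or a pocket, and Section \ref{S:proof} completes the proofs. Theorem \ref{T:Ts} is not used, and we recover it in Remark \ref{R:Ts}.

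\section{Preliminaries}\label{S:pre}

\subsection{Tait graphs}

Colour the regions of a connected diagram black and white in checkerboard fashion. The \emph{Tait graph} $G$ has a vertex in each white region and an edge through each crossing. Each edge has a sign, and the diagram is alternating exactly when all signs agree. Exchanging the colours replaces $G$ by its dual and reverses the signs. Taking the mirror image also reverses the signs, while turning a tangle over preserves them. Nugatory crossings correspond to loops and bridges. A flype appears in $G$ in one of two ways.

\begin{itemize}
\item[(F1)] A simple closed curve meets $G$ in exactly two vertices $u,v$. Inside it lie an edge $g=uv$ and, to one side of $g$, a subgraph $\Gamma$. The flype moves $g$ to the other side of $\Gamma$ and turns $\Gamma$ over.
\item[(F2)] A simple closed curve meets $G$ in exactly one vertex $v$ and one interior point of an edge $g=uw$. Inside it lies a subgraph $\Gamma$ containing $v$ and $u$. After the flype, $g$ joins $v$ to a new vertex $v'$, and $\Gamma$ is turned over and attached at $v'$ and $w$ in place of $v$ and $u$.
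\end{itemize}

A set $S$ of vertices \emph{separates} two vertices $u,u'\notin S$ if every path between them meets $S$. We use the following standard fact.

\begin{Lem}\label{L:curve}
In a connected plane graph, let $S$ be a minimal set separating $u$ from $u'$, with $|S|\ge2$. Then some simple closed curve meets the graph exactly in $S$ and has $u$ and $u'$ on opposite sides.
\end{Lem}

\begin{proof}
Delete $S$, take the components containing $u$ and $u'$, and contract each of them to a point in the original graph. By minimality every vertex of $S$ is now adjacent to both $u$ and $u'$, so the graph contains $K_{2,|S|}$. In a face $u,v,u',v'$ of this subgraph, no path joins $u$ to $u'$ avoiding $v$ and $v'$. Hence an arc in the face joins $v$ to $v'$ and otherwise misses the graph. These arcs form the curve.
\end{proof}

\subsection{The Goeritz form}\label{SS:Goeritz}

Let $D$ be an almost alternating diagram of a link $L$ with $\det L\ne0$. Then $D$ is connected. Suppose that the dealternator is not nugatory. Let $e$ be its edge in $G$, and let $s\ne t$ be the ends of $e$. The graph $H=G-e$ is connected. Let $H_0$ be $H$ with $s$ and $t$ identified. All our statements are invariant under mirror image, so we may assume that $e$ is negative and that the edges of $H$ are positive.

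Let $\Lambda$ be the group of integer valued functions on the vertices, modulo constants. We identify a vertex with its indicator function. Orient each edge $g$ of $H$, and let $g(x)$ be the difference of the values of $x$ at its ends. Put $e(x)=x(s)-x(t)$ and
$$\ip xy=\sum_g g(x)g(y),\qquad x\cdot y=\ip xy-e(x)e(y),\qquad \|x\|=\sum_g|g(x)|.$$
Sums over $g$ always run over the edges of $H$. Then $x\cdot y$ is the Goeritz form of $D$. The form $\ip xy$ is the Goeritz form of the alternating diagram with Tait graph $H$. Its restriction to $\Lambda_0=\ker e$ is that of the alternating diagram with Tait graph $H_0$.

\begin{Lem}\label{L:definite}
The colouring can be chosen so that $x\cdot y$ is positive definite.
\end{Lem}

\begin{proof}
Let $\tau$ count spanning trees. The form $\ip{\,}{\,}$ is positive definite, with determinant $\tau(H)$ on $\Lambda$ and $\tau(H_0)$ on $\Lambda_0$. In the basis of vertices other than $t$, the two forms differ only in the diagonal entry at $s$. So $x\cdot y$ has determinant $\tau(H)-\tau(H_0)$, which equals $\pm\det L\ne0$. Exchanging the colours interchanges $\tau(H)$ and $\tau(H_0)$, so we can make this determinant positive. The form is positive definite on $\Lambda_0$, and hence on $\Lambda$.
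\end{proof}

We keep this notation and this colouring through Section \ref{S:find}. Unless we say otherwise, paths and adjacency refer to $H$, and \emph{separates} means separates $s$ from $t$ in $H$. A \emph{cut} is the set of edges of $H$ leaving a set of vertices which contains exactly one of $s,t$. A \emph{common neighbour} is a vertex other than $s,t$ which is adjacent to both.

\subsection{Heegaard Floer homology}\label{SS:HF}

We use coefficients in $\F_2$. A rational homology sphere $Y$ is an \emph{$L$-space} if $\HF(Y,\ft)=\F_2$ for every $\spc$ structure $\ft$. The correction terms satisfy $d(-Y,\ft)=-d(Y,\ft)$. If $Y$ bounds a smooth negative definite $4$-manifold $X$, then
\begin{equation}\label{E:dineq}
c_1(\fs)^2+b_2(X)\le4\,d(Y,\fs|_Y)
\end{equation}
for every $\spc$ structure $\fs$ on $X$ \cite[Theorem 9.6]{OS1}. We call $X$ \emph{sharp} if it is simply connected and every $\ft$ extends to some $\fs$ giving equality. We need three more facts.

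\begin{itemize}
\item[(H1)] Let $W$ be a negative definite cobordism, made of $2$-handles, from an $L$-space $Y_0$ to an $L$-space $Y_1$. The map on $\HF$ induced by $(W,\fs)$ is non-zero if and only if
$$c_1(\fs)^2+b_2(W)=4\,d(Y_1,\fs|_{Y_1})-4\,d(Y_0,\fs|_{Y_0}).$$
Indeed, the map on $HF^\infty$ is an isomorphism of degree $(c_1(\fs)^2+b_2(W))/4$ \cite[Section 9]{OS1}, and $\HF$ of an $L$-space is the bottom of the tower $HF^+$.
\item[(H2)] If $Y_1$ and $Y_2$ are the surgeries on a knot in $Y_0$ with framings $\lambda$ and $\lambda+\mu$, then there is an exact triangle
$$\HF(Y_0)\to\HF(Y_1)\to\HF(Y_2)\to\HF(Y_0).$$
Each map is the sum, over all $\spc$ structures, of the maps induced by the $2$-handle cobordism \cite[Sections 2 and 4]{OS2}.
\item[(H3)] For a connected diagram, the double cover of the $4$-ball branched along the pushed-in black surface is bounded by the branched double cover of the link. With a suitable orientation its intersection form is the negative of the Goeritz form \cite{GL}. Given a root vertex of the Tait graph, it is the trace of surgery on a framed link with one unknot for each other vertex. The link has one clasp for each non-loop edge not incident with the root, and edges to the root affect only the framings (\cite[Section 3]{OS2}; see also \cite{Gr3,Az}). If all edges are positive, then this $4$-manifold is sharp and its boundary is an $L$-space \cite[Proposition 3.3, Theorem 3.4]{OS2}.
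\end{itemize}

Let $X$ be simply connected, with boundary a rational homology sphere and with intersection form $-q$, where $q$ is positive definite. Through $c_1$, the $\spc$ structures on $X$ are the \emph{characteristic covectors}, that is, the integral linear forms $\chi$ with $\chi(x)\equiv q(x,x)\pmod2$. Two of them have the same restriction $[\chi]$ to $\partial X$ if and only if they differ by $2q(x,\cdot)$ for some $x\in H_2(X)$. We call $\chi$ \emph{short} if it maximizes $c_1^2$ in its class. Equivalently, $\chi(x)\le q(x,x)$ for all $x$. If $X$ is sharp, then the short covectors are exactly those giving equality in \eqref{E:dineq}.

\section{Gates and pockets}\label{S:gate}

In Figure \ref{F:wide}, let the regions $a,b,s,t$ be white. Then a crossing $\sigma_1$ or $\sigma_3$ has the same sign as a crossing $\sigma_2^{-1}$. Suppose that the centre is the only negative crossing. Turning $P$ over preserves signs, so $\sigma_3^{-1}$ is the only negative crossing after the move. Thus a wide flype centred at the dealternator gives an almost alternating diagram, as stated in the introduction. We now locate such moves in $H$.

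\medskip\noindent
\textbf{Definition.} A \emph{gate} is a pair of vertices $a,b\notin\{s,t\}$, possibly equal, such that
\begin{itemize}
\item[(G1)] $\{a,b\}$ is a minimal separating set; and
\item[(G2)] $H$ has three distinct edges $sa,sb,ta$, or three distinct edges $ta,tb,sa$.
\end{itemize}
A \emph{pocket} is a set $A$ of vertices such that, for some common neighbour $a$ and after possibly exchanging $s$ and $t$,
\begin{itemize}
\item[(P1)] $A$ contains $t$ but neither $s$ nor $a$; and
\item[(P2)] exactly one edge of $H$ leaving $A$ does not join $t$ to $a$.
\end{itemize}

\begin{Lem}\label{L:gate}
If $H$ has a gate, then after at most three flypes the dealternator is the centre of a wide flype.
\end{Lem}

\begin{proof}
We may assume that the three edges are $g_1=sa$, $g_2=sb$ and $g_3=ta$. Subdivide $e$ at its midpoint $o$. Then $\{a,b,o\}$ is a minimal set separating $s$ from $t$ in $G$. Let $C$ be the curve given by Lemma \ref{L:curve}.

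In the disc bounded by $C$ which contains $s$, the half of $e$ together with $g_1$ and $g_2$ cuts off two sectors next to $e$. The first is bounded by $g_1$, half of $e$, and an arc $\alpha\subset C$ from $o$ to $a$. The second is bounded by $g_2$, half of $e$, and an arc of $C$ from $o$ to $b$. In the other disc there is a third sector, bounded by $g_3$, the other half of $e$, and $\alpha$. The part of $G$ inside the sector of $g_i$ is attached to the rest of $G$ only at the ends of $g_i$. So a flype (F1) moves $g_i$ across it.

After these three flypes, $g_1,e,g_3$ bound a triangular face, and $g_2$ is next to $e$ at $s$ on the other side. Hence the crossings $g_1,g_2,e,g_3$ form the braid $\sigma_1\sigma_3\sigma_2\sigma_1$ of Figure \ref{F:wide}. Let $P$ and $Q$ be the rest of the diagram on the sides of $s$ and of $t$. If $a\ne b$, the arc of $C$ from $a$ to $b$ which avoids $o$ passes through one black region. It therefore meets two strings, and $m=2$. If $a=b$, then $m=0$.
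\end{proof}

\begin{Lem}\label{L:pocket}
Suppose that $s$ and $t$ are not adjacent and that no single vertex separates. If $H$ has a pocket, then after at most one flype it has a gate.
\end{Lem}

\begin{proof}
Let $A$ and $a$ be as in the definition. Let $g=uw$ be the exceptional edge, with $u\in A$. Some path from $t$ to $s$ avoids $a$. It crosses from $A$ to its complement only along $g$. So $w\ne a$, the vertex $u$ is joined to $t$ inside $A$, and $w$ is joined to $s$ outside $A$ by a path avoiding $a$.

If $u=t$, then $w\ne s$ and $\{a,w\}$ separates. The edges $ta,tw,sa$ make it a gate.

Let $u\ne t$. Then $t$ and the midpoint of $g$ form a minimal set separating $u$ from $s$ in $G$. Lemma \ref{L:curve} gives a curve through these two points, with $u$ inside. The complement of $A$ induces a connected subgraph, so it lies outside, and so do $e$ and the edges $ta$. The flype (F2) along this curve makes $g$ join $t$ to a new vertex $b$. Now $\{a,b\}$ separates. Neither $a$ nor $b$ separates alone, because of the path through $b$ and $w$ and the path $s,a,t$. The edges $ta,tb,sa$ make $\{a,b\}$ a gate.
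\end{proof}

\section{An almost alternating diagram whose cover is an $L$-space}\label{S:Lspace}

In this section we assume that $Y=\Sigma(L)$ is an $L$-space.

Take the framed link of (H3) for $G$ with root $t$, and let $X$ be its trace. Let $K_s$ be the component belonging to $s$. Lowering the framing of $K_s$ by one gives the framed link for $H$, with trace $X_1$ and boundary $Y_1$. Deleting $K_s$ gives the framed link for $H_0$, with trace $X_0$ and boundary $Y_0$. The intersection forms of $X$, $X_1$ and $X_0$ are the negatives of $(\Lambda,\cdot)$, $(\Lambda,\ip{\,}{\,})$ and $(\Lambda_0,\ip{\,}{\,})$. By (H3), $X_0$ and $X_1$ are sharp, and $Y_0$ and $Y_1$ are $L$-spaces.

We have $X_1=X_0\cup W$, where $W$ is the $2$-handle cobordism along $K_s$. Attaching a $2$-handle along a $(-1)$-framed meridian of $K_s$ gives a cobordism $W'$ from $Y_1$ to $Y$, with $X_1\cup W'=X\mathbin{\#}\overline{\mathbb{CP}}{}^2$. Both $W$ and $W'$ are negative definite. They induce the first two maps of the triangle (H2) for $Y_0,Y_1,Y$. The three groups have dimensions $\tau(H_0)$, $\tau(H)$ and $\tau(H)-\tau(H_0)$. Hence the sequence
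\begin{equation}\label{E:ses}
0\longrightarrow\HF(Y_0)\overset{\Phi}{\longrightarrow}\HF(Y_1)\overset{\Phi'}{\longrightarrow}\HF(Y)\longrightarrow0
\end{equation}
is exact. We use the surjectivity of $\Phi'$ first, and then the injectivity of $\Phi$.

\begin{Prop}\label{P:sharp}
$X$ is sharp.
\end{Prop}

\begin{proof}
Let $\ft$ be a $\spc$ structure on $Y$. Since $\Phi'$ is onto, some $\spc$ structure on $W'$ restricts to $\ft$ and induces a non-zero map. Extend it over $X_1$ by a short covector. By (H1), the resulting $\fs$ on $X\mathbin{\#}\overline{\mathbb{CP}}{}^2$ satisfies $c_1(\fs)^2+b_2(X)+1=4d(Y,\ft)$. As $c_1(\fs)^2\le c_1(\fs|_X)^2-1$, the restriction $\fs|_X$ gives equality in \eqref{E:dineq}.
\end{proof}

Fix a characteristic covector $\chi$ for $(\Lambda,\ip{\,}{\,})$. For $k\in\Z$ put
$$h(k)=\min\{\ip xx-\chi(x): e(x)=k\},\qquad r_k=\tfrac12\bigl(h(k+1)-h(k)\bigr).$$
The values of $h$ are even, so each $r_k$ is an integer.

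\begin{Lem}\label{L:convex}
We have $r_{k-1}\le r_k$ for all $k$.
\end{Lem}

\begin{proof}
Let $x$ and $x'$ attain $h(k-1)$ and $h(k+1)$, and normalize them to vanish at $t$. Round $(x+x')/2$ up and down at each vertex to obtain $z$ and $z'$. Then $z+z'=x+x'$ and $e(z)=e(z')=k$. For each edge $g$, the integers $g(z)$ and $g(z')$ have the same sum as $g(x)$ and $g(x')$, and they differ by at most one. So $g(z)^2+g(z')^2\le g(x)^2+g(x')^2$. Hence $2h(k)\le h(k-1)+h(k+1)$.
\end{proof}

\begin{Lem}\label{L:slope}
We have $r_l-r_k\ge l-k-1$ whenever $k\le l$.
\end{Lem}

\begin{proof}
Let $x_k$ attain $h(k)$, and put $\chi_k=\chi-2\ip{x_k}{\cdot}$. For $z\in\Lambda$ we have
\begin{equation}\label{E:shift}
\ip{x_k+z}{x_k+z}-\chi(x_k+z)=h(k)+\ip zz-\chi_k(z).
\end{equation}
So the restriction of $\chi_k$ to $\Lambda_0$ is short. Let $A_k\in\HF(Y_0)$ be the generator in its class. Let $B_j\in\HF(Y_1)$ be the generator in the class $[\chi+2je]$.

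\begin{Claim}\label{M:Phi}
$\Phi(A_k)=\sum_{j=r_{k-1}}^{r_k}B_j$.
\end{Claim}

Since $H^1(Y_0)=0$, the $\spc$ structures on $W$ which extend the class of $A_k$ correspond bijectively to the characteristic extensions of $\chi_k|_{\Lambda_0}$ to $\Lambda$. These are the covectors $\chi_k+2je$ with $j\in\Z$, and $[\chi_k+2je]=[\chi+2je]$. By (H1) and the sharpness of $X_0$ and $X_1$, the $j$th of them induces a non-zero map if and only if $\chi_k+2je$ is short. By \eqref{E:shift} this means that $h(i)-h(k)\ge2j(i-k)$ for all $i$. By Lemma \ref{L:convex} this is equivalent to $r_{k-1}\le j\le r_k$, which proves the claim.

\begin{Claim}\label{M:distinct}
If $i<i'$ and $A_i=A_{i'}$, then $r_{i'}-r_i>i'-i$.
\end{Claim}

Put $n=i'-i$. The restrictions of $\chi_i$ and $\chi_{i'}$ to $\Lambda_0$ are in the same class. So for some $z\in\Lambda_0$ the vector $x=x_{i'}-x_i-z$ is orthogonal to $\Lambda_0$ under $\ip{\,}{\,}$. Thus $e(x)=n$ and $\ip x\cdot=\nu e$ for an integer $\nu$. From $0<x\cdot x=\nu n-n^2$ we get $\nu>n$. Translation by $x$ gives $h(k+n)=h(k)+2\nu k+\ip xx-\chi(x)$ for all $k$. Hence $r_{i'}-r_i=\nu>n$, which proves the claim.

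\medskip
Now suppose that $r_l-r_k\le l-k-2$, with $l-k$ as small as possible. Then $l\ge k+2$ by Lemma \ref{L:convex}. For $k<i<l$, minimality gives $r_i-r_k\ge i-k-1$ and $r_l-r_i\ge l-i-1$, and so both are equalities. Therefore
$$r_{k+1}=r_k,\qquad r_i=r_{i-1}+1\quad(k+1<i<l),\qquad r_l=r_{l-1}.$$
By Claim \ref{M:Phi} we have $\Phi(A_{k+1})=B_{r_{k+1}}$, $\Phi(A_l)=B_{r_{l-1}}$, and $\Phi(A_i)=B_{r_{i-1}}+B_{r_i}$ for $k+1<i<l$. Thus $\Phi(A_{k+1}+\cdots+A_l)=0$. By Claim \ref{M:distinct} the generators $A_{k+1},\dots,A_l$ are distinct, so their sum is not zero. This contradicts \eqref{E:ses}.
\end{proof}

\begin{Prop}\label{P:ineq}
If $y\in\Lambda$ and $k=e(y)\ge1$, then
\begin{equation}\label{E:A1}
\sum_g|g(y)|\bigl(|g(y)|-1\bigr)\ge(k-1)(k-2).
\end{equation}
Equivalently,
\begin{equation}\label{E:A2}
y\cdot y\ge\|y\|-3k+2.
\end{equation}
\end{Prop}

\begin{proof}
Orient the edges so that $g(y)\ge0$ for all $g$, and take $\chi(x)=\sum_g g(x)$. Then $\ip xx-\chi(x)=\sum_g g(x)(g(x)-1)\ge0$ for all $x$. So $h\ge0=h(0)$, and hence $r_0\ge0$. By Lemma \ref{L:slope}, $r_i\ge i-1$ for $i\ge1$. The left side of \eqref{E:A1} is at least
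$$h(k)=2(r_0+\cdots+r_{k-1})\ge(k-1)(k-2).$$
Finally, the left side of \eqref{E:A1} equals $y\cdot y+k^2-\|y\|$.
\end{proof}

\section{A cover which bounds sharp manifolds on both sides}\label{S:sharp}

As in \cite{Gr2}, we call $x\in\Lambda$ \emph{simple} if $y\cdot y+x\cdot y\ge0$ for all $y\in\Lambda$. Clearly $x$ is simple if and only if $-x$ is.

\begin{Prop}\label{P:forms}
Suppose that $X$ is sharp and that $-Y$ bounds a sharp manifold $X'$. Then there are linear forms $f_1,\dots,f_N\colon\Lambda\to\Z$ such that
$$x\cdot y=\sum_{i=1}^Nf_i(x)f_i(y),$$
and such that $|f_i(x)|\le1$ for every $i$ and every simple $x$.
\end{Prop}

\begin{proof}
The manifold $Z=X\cup_YX'$ is closed, smooth, simply connected and negative definite. By Donaldson's theorem \cite{Do}, the negative of its intersection form is the standard lattice $\Z^N$. This lattice contains $(\Lambda,\cdot)=H_2(X)$ and $\Lambda'=H_2(X')$. Since $X$ and $X'$ are simply connected, each of $\Lambda$ and $\Lambda'$ is the full orthogonal complement of the other. Let $f_i(x)=x_i$ be the coordinates. The $\spc$ structures on $Z$ correspond to the vectors all of whose coordinates are odd. The square of such a vector lies in $\{N,N+8,N+16,\dots\}$.

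\begin{Claim}\label{M:Farkas}
For each $w\in\{\pm1\}^N$ and each index $i$, there is $z\in\Lambda\cup\Lambda'$ with $z_iw_i\in\{1,2\}$ and $z_lw_l\in\{0,1\}$ for all $l\ne i$.
\end{Claim}

Let $v$ be $w$ with its $i$th coordinate tripled, so that $v\cdot v=N+8$. Let $\ft$ be the restriction of $v$ to $Y$. Extend $\ft$ over $X$ and over $X'$ by short covectors, and glue them to get a vector $u$. The correction terms of $Y$ and $-Y$ cancel, so $u\cdot u=N$. Since $u$ and $v$ agree on $Y$, we have $v=u+2x+2x'$ with $x\in\Lambda$ and $x'\in\Lambda'$. As $x\cdot x'=0$,
$$(v-2x)\cdot(v-2x)+(v-2x')\cdot(v-2x')=u\cdot u+v\cdot v=2N+8.$$
So one of the two terms on the left is $N$. In other words, $v-2z\in\{\pm1\}^N$ for $z=x$ or $z=x'$. This $z$ proves the claim.

\medskip
Call a non-zero vector of $\Lambda$ \emph{elementary} if its support is minimal among non-zero vectors of $\Lambda$.

\begin{Claim}\label{M:elem}
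All non-zero coordinates of an elementary vector $c$ have the same absolute value.
\end{Claim}

Change the signs of the coordinates so that $c\ge0$, and let $S$ be the support of $c$. Suppose that $0<c_i<c_j$. The vectors of $\Lambda\otimes\R$ supported in $S$ are the multiples of $c$. So the projection of $\Lambda'\otimes\R$ to $\R^S$ is the orthogonal complement of $c$. Hence some $b\in\Lambda'\otimes\R$ has $b_i=c_j$ and $b_j=-c_i$, and vanishes on the rest of $S$. Choose $w\in\{\pm1\}^N$ equal to $1$ on $S$, with $w_lb_l\ge0$ for $l\notin S$. Let $z$ be given by Claim \ref{M:Farkas} for $w$ and $i$. Then $z\cdot c>0$, so $z\notin\Lambda'$ and therefore $z\in\Lambda$. But then
$$0=z\cdot b\ge z_ic_j-z_jc_i\ge c_j-c_i>0.$$
This contradiction proves the claim.

\medskip
Let $x\in\Lambda$ have $|x_i|\ge2$. Every vector is a non-negative real combination of elementary vectors whose non-zero coordinates agree in sign with its own \cite{Ro}. So there is an elementary vector $c$ with $c_i\ne0$ and with $c_lx_l>0$ whenever $c_l\ne0$. By Claim \ref{M:elem}, and since $\Lambda$ is primitive in $\Z^N$, we may take its coordinates in $\{0,\pm1\}$. For $y=-c$ we get
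$$y\cdot y+x\cdot y=\sum_{l:\,c_l\ne0}(1-|x_l|)<0.$$
Thus $x$ is not simple.
\end{proof}

\section{Finding a gate or a pocket}\label{S:find}

In this section we assume the conclusions of Propositions \ref{P:ineq} and \ref{P:forms}, and that $s$ and $t$ are not adjacent. No further topology is used. Our aim is the following.

\begin{Prop}\label{P:find}
Either $H$ has a gate, or no single vertex separates and $H$ has a pocket.
\end{Prop}

\subsection{Common neighbours and small cuts}

\begin{Lem}\label{L:nbr}
There is a common neighbour.
\end{Lem}

\begin{proof}
Let $y(v)$ be the distance from $v$ to $t$ in $H$. The left side of \eqref{E:A1} vanishes, so $y(s)\le2$.
\end{proof}

\begin{Lem}\label{L:three}
Let $a$ be a common neighbour. Let $S$ be a separating set containing $a$, in which no other vertex is adjacent to $s$ or $t$. Then at least three edges join $a$ to $\{s,t\}$.
\end{Lem}

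\begin{proof}
Define $y$ to be $2$ at $s$ and $1$ on the rest of the component of $H-S$ containing $s$. Let it be $-2$ at $t$ and $-1$ on the rest of the component containing $t$, and $0$ elsewhere. Then $e(y)=4$. We have $|g(y)|=2$ on the edges joining $a$ to $\{s,t\}$, and $|g(y)|\le1$ on all others. Now apply \eqref{E:A1}.
\end{proof}

Fix a common neighbour $a$. A vertex which separates by itself must be $a$, and then the pair $a,a$ is a gate by Lemma \ref{L:three}. Suppose next that no vertex separates and that some cut has at most two edges. This cut contains an edge $sa$ or $ta$, and also an edge not incident with $a$. So one of its sides is a pocket. Hence for the rest of the section we may assume that
\begin{equation}\label{E:assume}
\text{no vertex separates, and every cut has at least three edges.}
\end{equation}

\subsection{Vectors which are not simple}

Given $x,y\in\Lambda$, we say that an edge $g$ is \emph{opposed} if $g(x)g(y)<0$. Let $\omega(x,y)$ be the number of opposed edges.

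\begin{Lem}\label{L:witness}
Let $x\in\Lambda$ satisfy $|g(x)|\le1$ for all $g$, and let $j=e(x)\in\{0,1\}$. If $x$ is not simple, then there is $y$ with $y\cdot y+x\cdot y<0$ and $k=e(y)\ge1$. Every such $y$ satisfies
\begin{equation}\label{E:witness}
\|y\|-\omega(x,y)\le3k-3+j.
\end{equation}
\end{Lem}

\begin{proof}
Put $F(y)=y\cdot y+x\cdot y$. With $k=e(y)$ we have
\begin{equation}\label{E:F}
F(y)=\sum_g g(y)\bigl(g(y)+g(x)\bigr)-k(k+j),
\end{equation}
and each term of the sum is non-negative. So $F(y)<0$ forces $k\ge1$ or $k\le-1-j$. Since $F(-x-y)=F(y)$, we may take $k\ge1$.

We have $2F(y)=y\cdot y+(x+y)\cdot(x+y)-x\cdot x$. Moreover $x\cdot x=\|x\|-j$ and $\|x+y\|=\|x\|+\|y\|-2\omega(x,y)$. Applying \eqref{E:A2} to $y$ and to $x+y$, we obtain
$$F(y)\ge\|y\|-\omega(x,y)-3k+2-j.$$
As $F(y)\le-1$, this gives \eqref{E:witness}.
\end{proof}

For such a $y$ we normalize $y(t)=0$, so that $y(s)=k$. Let $C_i$ be the set of edges with exactly one end in $\{y\ge i\}$. Then $\|y\|=\sum_{i\in\Z}|C_i|$, and $C_1,\dots,C_k$ are cuts.

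\begin{Lem}\label{L:simple}
\begin{enumerate}
\item Every vertex is simple.
\item Let $v\ne s,t$. Let $x=s+v$, or let $x=s-v$ with $v$ not adjacent to $s$. Suppose that $x$ is not simple, and take $y$ as in Lemma $\ref{L:witness}$. Then there is $p\in\{1,\dots,k\}$ such that exactly one edge of $C_p$ is not incident with $v$, and $|C_i|=3$ for every other $i\in\{1,\dots,k\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose that $x=s$ is not simple. An opposed edge joins $s$ to a vertex with $y>k$, so it lies in $C_{k+1}$. Hence $\|y\|-\omega\ge|C_1|+\cdots+|C_k|\ge3k$, contradicting \eqref{E:witness}. By symmetry $t$ is simple too.

Suppose that $x=v\ne s,t$ is not simple. Here $j=0$. Every opposed edge is incident with $v$ and lies in $C_{y(v)+1}$. By \eqref{E:assume}, every cut has an edge not incident with $v$. Hence $\|y\|-\omega\ge3(k-1)+1$, again contradicting \eqref{E:witness}.

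(2) Put $p=y(v)+1$ if $x=s+v$, and $p=y(v)$ if $x=s-v$. An opposed edge is either incident with $s$ and lies in $C_{k+1}$, or incident with $v$ and lies in $C_p$. By \eqref{E:witness}, $\|y\|-\omega\le3k-2$, so $1\le p\le k$. If $\rho$ edges of $C_p$ are not incident with $v$, then
$$\rho+\sum_{1\le i\le k,\ i\ne p}|C_i|\le\|y\|-\omega\le3k-2.$$
By \eqref{E:assume} we have $\rho\ge1$ and $|C_i|\ge3$. So all these are equalities.
\end{proof}

\subsection{The marked coordinate}

The coordinate chosen in the next proof plays a role like that of McCoy's marked crossing \cite{Mc}.

\begin{proof}[Proof of Proposition $\ref{P:find}$]
We assume \eqref{E:assume}. Since $s$ and $t$ are not adjacent, $s\cdot t=1$. So one of the forms of Proposition \ref{P:forms}, say $f$, has $f(s)f(t)>0$. By Lemma \ref{L:simple}(1), $|f(v)|\le1$ for every vertex $v$. Changing the sign of $f$ if necessary, we have $f(s)=f(t)=1$. The vertices sum to zero in $\Lambda$, so the set
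$$V_-=\{v: f(v)=-1\}$$
has at least two elements.

\medskip\noindent
\emph{Case 1: some $v\in V_-$ is not a common neighbour.}
By symmetry we may assume that $v$ is not adjacent to $s$. In particular $v\ne a$. The vector $x=s-v$ has $f(x)=2$, so it is not simple. Take $y$ and $p$ as in Lemma \ref{L:simple}(2). The path $s,a,t$ avoids $v$ and crosses $C_p$. So the one edge of $C_p$ not incident with $v$ is incident with $a$. Hence $\{a,v\}$ separates, and it is minimal by \eqref{E:assume}. If $v$ is adjacent to $t$, then $a,v$ is a gate.

Suppose that $v$ is adjacent to neither $s$ nor $t$. By Lemma \ref{L:three}, at least three edges join $a$ to $\{s,t\}$. The situation is again symmetric in $s$ and $t$. So we may assume that at least two edges join $a$ to $t$, and then choose $x$, $y$ and $p$ as above.

If $y(a)\ge p$, then these two edges lie in $C_p$, which is impossible. If $y(a)\le0$, then an edge $sa$ contributes at least $k(k+1)$ to the sum in \eqref{E:F}. This gives $F(y)\ge0$, which is also impossible. Thus $1\le y(a)<p$, and so the cut $C_{y(a)}$ has exactly three edges. At least two of them join $a$ to $t$. Not all three do, because $a$ does not separate. Hence $\{u:y(u)<y(a)\}$ is a pocket.

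\medskip\noindent
\emph{Case 2: every vertex of $V_-$ is a common neighbour.}
Suppose that $|V_-|\ge3$. Then some $v\ne s,t$ has $f(v)=1$, and so $s+v$ is not simple. By Lemma \ref{L:simple}(2), some cut has only one edge not incident with $v$. But three edge-disjoint paths from $s$ to $t$ run through $V_-$ and avoid $v$, a contradiction. So $V_-=\{b,b'\}$ has two elements.

We show that $\{b,b'\}$ separates. Otherwise take a path from $s$ to $t$ which avoids $b$ and $b'$, and let $x$ be the sum of its vertices. Then $e(x)=0$ and $f(x)\ge2$, so $x$ is not simple. Take $y$ as in Lemma \ref{L:witness}. We estimate $\|y\|-\omega(x,y)$ edge by edge. Every edge contributes a non-negative amount. The edges of the path are not opposed, and together they contribute at least $k$. An edge $sb$ is opposed exactly when $y(b)>k$, and an edge $tb$ is opposed exactly when $y(b)>0$. So one edge of each kind together contribute
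$$\begin{cases}k-2y(b)&\text{if }y(b)\le0,\\ k-1&\text{if }0<y(b)\le k,\\ 2y(b)-k-2&\text{if }y(b)>k.\end{cases}$$
This is at least $k-1$ in each case, and the same holds for $b'$. Hence $\|y\|-\omega(x,y)\ge3k-2$, contradicting \eqref{E:witness}.

Thus $\{b,b'\}$ is a minimal separating set consisting of common neighbours, and so it is a gate.
\end{proof}

\section{Proofs of the theorems}\label{S:proof}

\begin{Prop}\label{P:step}
Let $D$ be an almost alternating diagram of a link which satisfies condition $(3)$ of Theorem $\ref{T:cover}$. Then the conclusion of Theorem $\ref{T:main}$ holds for $D$.
\end{Prop}

\begin{proof}
Assume that the dealternator is not nugatory, and choose the colouring as in Lemma \ref{L:definite}. If $H$ has an edge $st$, then a flype (F1) moves it next to $e$. The two edges have opposite signs, so they form a trivial clasp.

Otherwise, Propositions \ref{P:sharp}, \ref{P:ineq} and \ref{P:forms} supply the hypotheses of Section \ref{S:find}. By Proposition \ref{P:find} and Lemma \ref{L:pocket}, there is a gate after at most one flype. Lemma \ref{L:gate} finishes the proof.
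\end{proof}

\begin{proof}[Proof of Theorems $\ref{T:main}$, $\ref{T:red}$ and $\ref{T:cover}$]
We begin with Theorem \ref{T:cover}. Clearly (1) implies (2). Assume (2). The alternating link has non-zero determinant, so it has a connected alternating diagram. Applying (H3) to this diagram and to its mirror image gives (3).

Assume (3). Flypes, and wide flypes centred at the dealternator, preserve the link type and keep the diagram almost alternating. Each wide flype lowers the number of crossings. So repeated use of Proposition \ref{P:step} gives (4). Finally assume (4). Removing the nugatory dealternator or the trivial clasp from $D_p$ leaves an alternating diagram, which gives (1).

A non-split alternating link has non-zero determinant, and so it satisfies (3). Hence Theorem \ref{T:main} follows from Proposition \ref{P:step}, and Theorem \ref{T:red} follows from (4).
\end{proof}

Corollary \ref{C:gen} is a restatement of Theorem \ref{T:red}.

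\begin{proof}[Proof of Corollary $\ref{C:alg}$]
If the dealternator is nugatory, remove it and stop. Otherwise choose the colouring of Lemma \ref{L:definite} by computing a determinant. If $H$ has an edge $st$, cancel it with $e$ and stop. In both cases we have an alternating diagram.

Otherwise test the two alternatives of Proposition \ref{P:find}. This takes one connectivity test for each set of at most two vertices, and, for pockets, two for each choice of a common neighbour and an edge. If neither alternative holds, then the link is not alternating. If one holds, perform the moves of Lemmas \ref{L:pocket} and \ref{L:gate} and start again. Each round lowers the number of crossings.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{C:Greene}$]
For an almost alternating link, this is the implication from (2) to (1) in Theorem \ref{T:cover}. Armond and Lowrance \cite{AL} proved that every link of Turaev genus one is a mutant of an almost alternating link. Mutation preserves the branched double cover (Viro; see \cite[Section 1]{Gr1}), so the general case follows.
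\end{proof}

\begin{Rem}\label{R:Ts}
Theorem \ref{T:Ts} can be recovered as follows. Let $D$ be a strongly reduced almost alternating diagram of the trivial knot. It has no alternating summand \cite{Ba}, so $G$ is $2$-connected. If $H$ had an edge $st$, cancelling it with $e$ would leave a Tait graph with one spanning tree. This graph would be a path from $s$ to $t$, and $D$ would have a trivial clasp. So Lemma \ref{L:nbr} gives a common neighbour $a$.

The lattice $(\Lambda,\cdot)$ is unimodular and lies in $\Z^N$, so it contains $y$ with $y\cdot y=1$ and $k=e(y)\ge0$. If $k=0$, then $G$ would have a bridge. So $k\ge1$, and \eqref{E:A2} gives $\|y\|\le3k-1$. Hence one of the cuts $C_1,\dots,C_k$ has at most two edges, and it has exactly two because the form is definite. One of them is $sa$ or $ta$. A common neighbour together with such a cut is what a flyped tongue looks like in the Tait graph.
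\end{Rem}

\begin{Rem}
The $L$-space condition cannot be dropped from Theorem \ref{T:cover}(3). The almost alternating pretzel diagram $P(2,3,7,-1)$ has the Brieskorn sphere $\Sigma(2,3,7)$ as its branched double cover, up to orientation. This manifold has $d=0$, and its two orientations are $(-1)$-surgeries on a trefoil and on the figure-eight knot. Both traces are sharp, but the manifold is not an $L$-space.
\end{Rem}

\end{document}
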